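\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pker}{\mathcal{P}_{\ker}}
\newcommand{\VD}{\mathcal{V}_D}
\newcommand{\VN}{\mathcal{V}_N}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
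\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Singular perturbation results for gas networks]{Global existence and singular perturbation results for the Euler equations on gas networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic Euler equations with wall friction and gravity on an arbitrary pipe network, scaled with the square $\eps$ of the Mach number. For $\eps=0$ they reduce to the parabolic model used in network simulation. For small $\eps$ and well-prepared data of any size, we prove that a classical solution exists on every time interval, bounded or not, on which the parabolic density is bounded above and below and the resistance of each pipe is bounded below. For quadratic friction, this permits changes of the flow direction and only excludes that an entire pipe comes to rest. For friction laws with a laminar range, the resistance condition always holds. Uniformly in time, the two densities differ by $O(\eps^{3/5})$, and by the optimal order $O(\eps)$ if the friction does not degenerate. An example with gradient blow-up shows that the resistance condition cannot be dropped.
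\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sect:intro}

Strongly damped hyperbolic systems are routinely replaced by their parabolic limits. For the Euler equations without boundaries, this step has been justified by compensated compactness \cite{MarMS88,MarM90} and by relative entropy \cite{LatT13}. On a network, the junction and boundary conditions act as constraints, and the model becomes a \emph{partial differential--algebraic equation} (PDAE). Here the linear theory is well developed. Egger and Kugler \cite{EggK17} treated linear pressure waves in pipelines. Altmann and Zimmer \cite{AltZ21} showed for a general class of linear PDAEs that the limit approximates the solution to order $\eps$ for suitably prepared initial data and to order $\sqrt\eps$ otherwise. The present paper deals with the nonlinear problem behind these linear models.

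\begin{example}[Gas transport]\label{exp:gas}
On the time scale of pipeline operation, the density $\rho$ and the mass flux $m$ in a horizontal pipe satisfy
\[
 \rho_t+m_x=0,\qquad
 \eps\,\big(m_t+(m^2/\rho)_x\big)+p(\rho)_x=-|m|m/\rho ,
\]
where $\eps$ is proportional to the squared Mach number \cite{BroGH11}. At a junction, mass is conserved and the pressure or the total enthalpy is continuous. Simulation codes commonly set $\eps=0$ and solve the resulting doubly nonlinear parabolic equation, known as the friction-dominated model.
\end{example}

The closest earlier work on this limit is due to Egger and Giesselmann \cite{EggG20}. They derive error bounds by relative energy estimates under the \emph{hypothesis} that the Euler equations have sufficiently smooth solutions whose density and velocity obey bounds independent of $\eps$. Their constants involve time derivatives of the comparison solution and grow exponentially in time. The numerical analysis in \cite{EggGKP21} rests on a similar hypothesis. To our knowledge, no existence theorem provides such solutions. On networks, classical and Lipschitz solutions are known for small data \cite{GugU18,GugH20}, and solutions of small total variation are known locally in time \cite{ColGHS09}. Luskin \cite{Lus81} obtained global smooth solutions on the real line for data with small derivatives. Large bounded entropy solutions on networks were constructed by Holle \cite{Hol20} for frictionless flow and coupling conditions of kinetic origin.

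There are two obstacles. First, junctions destroy the maximum principle for the Riemann invariants. At a junction of three equal pipes, the matrix that maps incoming to outgoing waves has maximum norm $5/3$, and a wave meets of the order of $\eps^{-1/2}$ junctions per unit time. Second, the derivative of $|m|m$ vanishes where the flow changes direction. There is no damping at such points, and the friction law is not twice differentiable there, which obstructs the usual $H^2$ theory.

Our first main result, Theorem~\ref{thm:existence}, proves the missing existence statement. It holds on any network, for any increasing pressure law, with gravity, and for both coupling conditions. The initial data have to be well prepared, but neither they nor the time-dependent boundary data need to be small. The remaining hypotheses concern only the parabolic solution: its density stays in a compact subset of $(0,\infty)$, and in each pipe with purely quadratic friction the integral of $|m|$ is bounded below. Then, for small $\eps$, the Euler equations have a classical solution on the same time interval, which may be $[0,\infty)$. In particular, no shocks form. The second main result, Theorem~\ref{thm:rates}, bounds the model error uniformly in time. The order is $\eps^{3/5}$ in general, and it is $\eps$, as in the linear theory, if the friction does not degenerate.

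As in \cite{AltZ21}, we estimate the energy of the time derivative of the solution, and we use the Hamiltonian form of the equations as in \cite{EggG20}. The new ingredient concerns the cubic terms in this estimate. Along a characteristic of one family, the wave strength of the other family is, up to a positive factor, the derivative of $m$. If length is measured by resistance, this turns uniform closeness of $m$ to a continuous function into a $C^1$ bound and an $L^3$ bound. Neither of them needs a pointwise lower bound on the damping.
\smallskip

Section~\ref{sect:model} introduces the model. Existence is proved in Section~\ref{sect:existence} and the error bounds in Section~\ref{sect:approx}. Section~\ref{sect:sharp} contains a flow with a change of direction and two examples on sharpness. The existence proof for the limit problem is deferred to the appendix.
\smallskip

We write $a\lesssim b$ if $a\le Cb$, and $a=O(b)$ if $|a|\lesssim b$. The notation $a\simeq b$ means $a\lesssim b\lesssim a$. The positive constants $C$ and $c_*$ may change from line to line and never depend on $\eps$ or on time.

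%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonlinear PDAE Model}\label{sect:model}

We first fix the equations and the assumptions on the data, and then list the standard cases that they cover.

\subsection{Function spaces and network equations}

The network is a finite connected graph, possibly with cycles. Each edge $e$ joins two distinct vertices, is identified with $[0,\ell_e]$, and has a cross section $a_e>0$. A function on the network is a family of functions on the edges. We write $\int u:=\sum_e a_e\int_0^{\ell_e}u_e\dx$ and $\|u\|^2:=\int u^2$. Other norms are also taken edge by edge. For a vertex $v$ let
\[
 [m]_v:=\sum_{e\ni v}\pm\, a_e m_e(v),
\]
with the plus sign if $v$ is the end $x=\ell_e$. Let $\cP$ be the space of edgewise $H^1$ functions that are continuous at the vertices. Then $\int(m\varphi)_x=\sum_v[m]_v\,\varphi(v)$ for $\varphi\in\cP$. The vertices are split into a set $\VD$ with prescribed state and a set $\VN$ with prescribed outflow. Either set may be empty. The functions in $\cP$ that vanish on $\VD$ form the space $\Pker$. On a time interval $I$, which will be clear from the context, we use the norm
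\[
 \tn{u}^2:=\sup_{t}\int_{I\cap(t,t+1)}\|u(s)\|^2\ds .
\]

Let $w=m/\rho$ be the velocity and $h$ the enthalpy, $h'(\rho)=p'(\rho)/\rho$. For a fixed $\theta\in[0,1]$ we define the coupling variable $\sigma$ by
\begin{equation}\label{eq:sigma}
 h(\sigma)=h(\rho)+\tfrac12\,\theta\eps w^2 .
\end{equation}
With a friction law $F$ and a gravitational potential $\Phi$, the system reads
\begin{subequations}\label{eq:euler}
\begin{gather}
 \rho_t+m_x=0,\label{eq:euler:a}\\
 \eps\,\big(m_t+(m^2/\rho)_x\big)+p(\rho)_x=-F(m)/\rho-\rho\,\Phi_x,\label{eq:euler:b}\\
 \sigma(t)\in\cP,\qquad \sigma(t,v)=b_v(t)\ \ (v\in\VD),\qquad [m(t)]_v=g_v(t)\ \ (v\in\VN).\label{eq:euler:c}
\end{gather}
\end{subequations}
A solution is \emph{classical} if $\rho>0$ and $(\rho,m)$ is $C^1$ in $(t,x)$ on each closed edge. In this case \eqref{eq:euler:b} can be replaced by
\begin{equation}\label{eq:velocity}
 \eps w_t+\big(h(\rho)+\tfrac12\eps w^2\big)_x=-f-\Phi_x,\qquad f:=F(m)/\rho^2 .
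\end{equation}
For $\eps=0$ we obtain the limit problem
\begin{subequations}\label{eq:limit}
\begin{gather}
 \partial_t\rho_0+\partial_xm_0=0,\qquad \rho_0(0)=\rho^\circ,\label{eq:limit:a}\\
 \partial_xh(\rho_0)+\Phi_x+F(m_0)/\rho_0^2=0,\label{eq:limit:b}\\
 \rho_0(t)\in\cP,\qquad \rho_0(t,v)=b_v(t)\ \ (v\in\VD),\qquad [m_0(t)]_v=g_v(t)\ \ (v\in\VN).\label{eq:limit:c}
\end{gather}
\end{subequations}
The following assumption is in force throughout the paper.

\begin{assumption}[Model and data]\label{ass:data}\leavevmode
\begin{enumerate}
\item The pressure law $p$ is smooth on $(0,\infty)$ with $p'>0$. The potential $\Phi\in\cP$ is $C^2$ on each edge.
\item On each edge, $F=F_e\in C^1(\R)$ has a locally Lipschitz derivative, $F(0)=0$, and
\[
 F'(m)\simeq\kappa(m):=\alpha_e+|m|\qquad\text{with a constant }\alpha_e\ge0 .
\]
\item The functions $b_v,g_v\in C^2([0,\infty))$ and their first two derivatives are bounded, and $\inf b_v>0$.
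\item We have $\rho^\circ>0$, and there is an edgewise Lipschitz function $m^\circ$ such that $(\rho^\circ,m^\circ)$ satisfies \eqref{eq:limit:b} and \eqref{eq:limit:c} at $t=0$.
\end{enumerate}
\end{assumption}

Differences of fluxes are naturally measured by $V(m):=\int_0^m\kappa(s)^{1/2}\ds$. Indeed, for all $a,b\in\R$,
\begin{equation}\label{eq:V}
 \big(F(a)-F(b)\big)(a-b)\simeq|V(a)-V(b)|^2\simeq\big(\kappa(a)+\kappa(b)\big)|a-b|^2\ge|a-b|^3 .
\end{equation}
We also note that $|F(m)|\lesssim\kappa(m)|m|$.

\begin{assumption}[Well-prepared initial data]\label{ass:init}
The initial values for \eqref{eq:euler}, which may depend on $\eps$, are edgewise $C^1$. They are compatible, i.e., the conditions \eqref{eq:euler:c} and their time derivatives, computed from \eqref{eq:euler:a} and \eqref{eq:euler:b}, hold at $t=0$. Moreover,
\begin{gather*}
 \|\rho(0)-\rho^\circ\|_{L^\infty}\lesssim\eps,\qquad \|m_x(0)\|_{L^\infty}\lesssim1,\\
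 \|\rho_x(0)-\rho^\circ_x\|_{L^\infty}+\|m(0)-m^\circ\|_{L^\infty}\lesssim\sqrt\eps .
\end{gather*}
\end{assumption}

This plays the role of the condition $m(0)=m_0(0)$ in \cite{AltZ21}. By the equations, it implies
\begin{equation}\label{eq:init}
 |\rho_t(0)|+\sqrt\eps\,|m_t(0)|\lesssim1 .
\end{equation}

\subsection{Examples}

The choice $\theta=0$ gives continuity of the pressure, and $\theta=1$ gives continuity of the total enthalpy as in \cite{EggG20}. Ordinary junctions and closed ends are vertices in $\VN$ with $g_v=0$. Quadratic friction corresponds to $\alpha_e=0$. A friction factor that depends on the Reynolds number and has a laminar range, as in \cite{Lus81}, corresponds to $\alpha_e>0$.

Initial values as in Assumption~\ref{ass:init} exist for every pair $(\rho^\circ,m^\circ)$. Smooth $m^\circ$ on the scale $\eps$ without changing its end values, and determine $\rho(0)$ from \eqref{eq:sigma} with $\sigma=\rho^\circ$. Then \eqref{eq:euler:c} holds at $t=0$, and $\rho_t(0)$ and $m_t(0)$ are bounded. In layers of width $\eps$, now change the end slopes of $m(0)$ by $O(1)$ and those of $\rho(0)$ by $O(\eps)$, keeping the end values. In this way $\rho_t(0)$ and $m_t(0)$ can be given any bounded values at the pipe ends, and in particular compatible ones.

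%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of Solutions}\label{sect:existence}

The solution of \eqref{eq:euler} will be constructed near that of \eqref{eq:limit}. We therefore begin with the limit problem.

\subsection{Parabolic limit case}

Let $0<T\le\infty$. We call a solution of \eqref{eq:limit} \emph{regular on $[0,T)$} if $\rho_0$ takes values in a compact subset of $(0,\infty)$ and
\begin{equation}\label{eq:regular}
 \sup_{t<T}\|m_0(t)\|_{H^1}+\tn{\partial_tV(m_0)}<\infty .
\end{equation}
Then $\partial_x\rho_0$ is bounded. By \eqref{eq:V} we also have $\|\rho_0(t)-\rho_0(s)\|+\|m_0(t)-m_0(s)\|_{L^3}^3\lesssim|t-s|$ for $|t-s|\le1$. Interpolation with the $H^1$ bounds shows that $\rho_0$ and $m_0$ are bounded and uniformly H\"older continuous on each set $[0,T)\times[0,\ell_e]$.

\begin{proposition}[Existence for the limit problem]\label{prop:limit}
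There are a maximal time $T_{\max}\in(0,\infty]$ and a unique solution of \eqref{eq:limit} that is regular on $[0,T)$ for all $T<T_{\max}$. If $\rho_0$ stays in a compact subset of $(0,\infty)$ on $[0,T_{\max})$, then $T_{\max}=\infty$ and the solution is regular on $[0,\infty)$. This is the case if all $g_v$ vanish and either $\Phi$ is constant or $h$ maps onto $\R$, as it does for an isothermal gas.
\end{proposition}

\begin{proof}
See Appendix~\ref{appendix}.
\end{proof}

Related existence results on networks are given in \cite{Sch20,MazT26}, and regularity on an interval is studied in \cite{EggG23}. For general outflows a condition on $\rho_0$ is unavoidable, since consumers can empty the network.

Next we show that the limit problem is stable uniformly in time. The proof uses a logarithmic functional in the spirit of Moser \cite{Mos64}.

\begin{lemma}[Stability]\label{lem:stab}
For $i=1,2$ let $(\sigma_i,m_i)$ satisfy, on an interval $[0,T')$,
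\begin{equation}\label{eq:perturbed}
 \partial_t\sigma_i+\partial_xm_i=R_i,\qquad
 \partial_xh(\sigma_i)+\Phi_x+F(m_i)/\sigma_i^2=Q_i ,
\end{equation}
with $0<\sigma_i(t)\in\cP$, $\sigma_1=\sigma_2$ on $\VD$, and $[m_1]_v=[m_2]_v$ on $\VN$. Suppose that $\sigma_i$, $1/\sigma_i$, $m_i$, $Q_i$, and $\|\partial_t\sigma_i(t)\|$ are bounded. Put
\[
 q_i:=\min\big\{Q_i^2/\kappa(m_i),\ |Q_i|^{3/2}\big\},
\]
where the first entry is omitted if $\kappa(m_i)=0$. If $\eta>0$ satisfies
\[
 \|(\sigma_1-\sigma_2)(0)\|+\sup_t\min_x|\sigma_1-\sigma_2|+\sum_{i}\big(\tn{R_i}+\tn{q_i^{1/2}}\big)\le\eta ,
\]
then
\[
 \sup_t\|(\sigma_1-\sigma_2)(t)\|+\tn{V(m_1)-V(m_2)}\lesssim\eta .
\]
The constant depends on the assumed bounds, but not on $\eta$ or $T'$.
\end{lemma}

\begin{proof}
Set $\varphi=h(\sigma_1)-h(\sigma_2)\in\Pker$, $n=m_1-m_2$, $W=V(m_1)-V(m_2)$, $R=R_1-R_2$, and $q=q_1+q_2$. We have $\sigma_1-\sigma_2=\beta\varphi$ with a smooth positive function $\beta$ of $(\sigma_1,\sigma_2)$. Hence $\beta\simeq1$ and $\|\beta_t\|\lesssim1$. Subtracting the second equations in \eqref{eq:perturbed} gives
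\[
 \varphi_x=-\big(F(m_1)-F(m_2)\big)/\sigma_1^2+O\big(\kappa(m_2)|\varphi|\big)+Q_1-Q_2 .
\]
By \eqref{eq:V}, $W^2$ controls both $\kappa(m_i)n^2$ and $|n|^3$. Young's inequality thus yields $|nQ_i|\le\lambda W^2+C_\lambda q_i$ for every $\lambda>0$. Further, $Q_i^2\lesssim q_i$, so that $\varphi_x^2\lesssim W^2+\varphi^2+q$. Together,
\begin{equation}\label{eq:monotone}
 n\varphi_x\le-c_*(W^2+\varphi_x^2)+C(\varphi^2+q).
\end{equation}
Let $S\in C^2(\R)$ be convex with $S'(0)=0$. We test $(\beta\varphi)_t+n_x=R$ with $S'(\varphi)$. The vertex terms vanish, and we get
\begin{equation}\label{eq:renorm}
 \ddt\int\beta S(\varphi)=\int S''(\varphi)\,n\varphi_x-\int\beta_t\big(\varphi S'(\varphi)-S(\varphi)\big)+\int R\,S'(\varphi).
\end{equation}

First take $S(\varphi)=|\varphi|/\eta-\Lambda$ with $\Lambda:=\log(1+|\varphi|/\eta)$. Then $S''=(\eta+|\varphi|)^{-2}$, $|S'|\le1/\eta$, and $0\le\varphi S'-S\le\Lambda$. For $Y:=\int\beta S(\varphi)$, we obtain from \eqref{eq:monotone} and \eqref{eq:renorm} that
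\[
 Y'\le-c_*\|\Lambda_x\|^2+C\|\Lambda\|_{L^\infty}+C\Big(1+\eta^{-2}\int q+\eta^{-1}\|R\|\Big).
\]
The network is connected and $\min_x\Lambda\lesssim1$, so $\|\Lambda\|_{L^\infty}\lesssim1+\|\Lambda_x\|$. Hence
\[
 Y'\le-c_*\|\Lambda\|_{L^\infty}^2+a(t),
\]
where $a\ge0$ and the integral of $a$ over any unit interval is at most some $B\lesssim1$. Since $Y\lesssim\exp\|\Lambda\|_{L^\infty}$, there is $Y_*\lesssim1$ such that $Y\ge Y_*$ implies $Y'\le a-B$. The integral of $a-B$ over any interval is at most $B$. Therefore $Y\le\max\{Y(0),Y_*\}+B\lesssim1$. As $|\varphi|/\eta\lesssim1+S(\varphi)$, this proves $\sup_t\|\varphi\|_{L^1}\lesssim\eta$.

Now take $S(\varphi)=\varphi^2/2$ and $y:=\int\beta\varphi^2/2$. Then \eqref{eq:monotone} and \eqref{eq:renorm} give
\[
 y'+y+c_*\big(\|W\|^2+\|\varphi_x\|^2\big)\lesssim\|\varphi\|_{L^\infty}^2+\int q+\|R\|^2 .
\]
We insert $\|\varphi\|_{L^\infty}^2\le\lambda\|\varphi_x\|^2+C_\lambda\|\varphi\|_{L^1}^2$ with a small $\lambda$ and integrate. This yields $y\lesssim\eta^2$ and then $\tn{W}\lesssim\eta$.
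\end{proof}

\subsection{Classical solutions and their characteristics}\label{sect:char}

We can now state the first main result.

\begin{theorem}[Existence of a classical solution]\label{thm:existence}
Let $0<T\le\infty$. Suppose that the solution of \eqref{eq:limit} is regular on $[0,T)$ and satisfies the resistance condition
\begin{equation}\label{eq:resistance}
 \inf_{0\le t<T}\ \int_0^{\ell_e}\big(\alpha_e+|m_0(t,x)|\big)\dx>0\qquad\text{for every edge }e .
\end{equation}
Let Assumption~\ref{ass:init} hold. Then there is $\eps_0>0$ such that \eqref{eq:euler} has a unique classical solution on $[0,T)$ for every $0<\eps\le\eps_0$. It satisfies
\begin{equation}\label{eq:bounds}
\begin{gathered}
 \sqrt\eps\,|\rho_t|+\eps\,|m_t|+|\rho_x|\lesssim1,\\
 \sup_{t<T}\big(\|\rho_t(t)\|+\sqrt\eps\,\|m_t(t)\|\big)+\tn{\partial_tV(m)}\lesssim1 .
\end{gathered}
\end{equation}
As $\eps\to0$, the pair $(\rho,m)$ converges to $(\rho_0,m_0)$ uniformly in $x$ and $t\in[0,T)$.
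\end{theorem}

On a compact subinterval of $[0,T_{\max})$, condition \eqref{eq:resistance} only asks that at no time $m_0$ vanishes identically on an edge with $\alpha_e=0$.

The proof occupies the rest of this section. Put $\mu:=\sqrt\eps$ and $c:=\sqrt{p'(\rho)}$, and define
\begin{gather*}
 r_\pm:=\int_1^\rho\frac{\sqrt{p'(s)}}{s}\ds\pm\mu w,\qquad
 s_\pm:=\frac1{c\pm\mu w},\\
 L_\pm:=\pm\partial_x+\mu s_\pm\partial_t,\qquad
 z_\pm:=\frac{\partial_tr_\pm}{s_\pm},\qquad |z|:=\max\{|z_+|,|z_-|\}.
\end{gather*}
The $r_\pm$ are the Riemann invariants. The operator $L_\pm$ is the derivative along a $\pm$\,characteristic with respect to the distance travelled. Equations \eqref{eq:euler:a} and \eqref{eq:velocity} are equivalent to
\begin{equation}\label{eq:riemann}
 L_\pm r_\pm=\mp s_\pm(f+\Phi_x).
\end{equation}
With $H:=\partial_t(h(\rho)+\eps w^2/2)$, the definitions and \eqref{eq:euler:a} give the two identities
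\begin{equation}\label{eq:identities}
 z_\pm=H\pm\frac{\mu c}{\rho}\,m_t,\qquad\qquad L_\pm m=\mp\rho s_+s_-\,z_\mp .
\end{equation}

Let $\delta>0$ be small. Until the end of Section~\ref{sect:energy}, we work under the hypotheses of Theorem~\ref{thm:existence} and consider a classical solution on an interval $[0,T']$, $T'<T$, for which
\begin{equation}\label{eq:boot}
 |\rho-\rho_0|\le\delta,\qquad|m-m_0|\le\delta,\qquad\mu|z|\le1 .
\end{equation}
We always take $\eps$ small in dependence on $\delta$, but not on $T'$. In particular, $\mu\le\delta$. \emph{Constants are independent of $\delta$ and $T'$, except for $C_\delta$, which may depend on $\delta$.} We abbreviate $\kappa=\kappa(m)$.

By \eqref{eq:boot}, $m$ and $\kappa$ are bounded and $\rho,c,s_\pm\simeq1$. Hence
\[
 |z|\simeq|\rho_t|+\mu|w_t|\simeq|\rho_t|+\mu|m_t| ,
\]
and $|z(0)|\lesssim1$ by \eqref{eq:init}. Equation \eqref{eq:riemann} gives $|\partial_xr_\pm|\lesssim1$. Therefore every fixed smooth function $\omega$ of $(r_+,r_-)$, such as $\rho$, $c$, or $s_\pm$, satisfies
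\begin{equation}\label{eq:coeff}
 |\omega_t|\lesssim|z|,\qquad|\omega_x|+|L_\pm\omega|\lesssim1 .
\end{equation}

\begin{lemma}[Transport of the derivatives]\label{lem:transport}
There are functions $\zeta_\pm=z_\pm+O(1)$ such that, along every $\pm$\,characteristic,
\begin{equation}\label{eq:zeta}
 L_\pm\zeta_\pm=\mp\frac{F'(m)}{\rho^2}\,m_t+O\big(1+|\zeta_\pm|+\mu\kappa|m_t|\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:riemann} in time gives
\[
 L_\pm z_\pm=\mp f_t\mp(f+\Phi_x)\frac{\partial_ts_\pm}{s_\pm}-\Big(\mu\,\partial_ts_\pm+\frac{L_\pm s_\pm}{s_\pm}\Big)z_\pm .
\]
This holds in the sense of distributions. Since $z_\pm$ and the right-hand side are continuous and $s_\pm$ is $C^1$, it also holds along each characteristic. The last term is $O(|z_\pm|)$. Because $|F(m)|\lesssim\kappa$, we have $f_t=F'(m)m_t/\rho^2+O(\kappa|z|)$ and $f\,\partial_ts_\pm=O(\kappa|z|)$. The first identity in \eqref{eq:identities} gives $\kappa|z|\lesssim|z_\pm|+\mu\kappa|m_t|$, and the second one gives
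\[
 \mp\Phi_x\frac{\partial_ts_\pm}{s_\pm}=\nu_\pm L_\pm m+O(|z_\pm|),\qquad
 \nu_\pm:=\frac{\Phi_x}{\rho s_\pm^2}\,\frac{\partial s_\pm}{\partial r_\mp}.
\]
By \eqref{eq:coeff}, $\nu_\pm$ and $L_\pm\nu_\pm$ are bounded. The claim follows with $\zeta_\pm:=z_\pm-\nu_\pm m$.
\end{proof}

At the end $x=\ell_e$ we write $z^{\rm in}=z_+$ and $z^{\rm out}=z_-$. At $x=0$ the roles are exchanged.

\begin{lemma}[Reflection]\label{lem:reflect}
At each vertex, $\max|z^{\rm out}|\lesssim1+\max|z^{\rm in}|$, where the maxima run over the adjacent pipe ends.
\end{lemma}

\begin{proof}
The quantity $H_v:=\partial_th(\sigma)=H-(1-\theta)\eps ww_t$ has the same value at all ends adjacent to $v$. By \eqref{eq:identities},
\[
 z^{\rm out}=2H_v-z^{\rm in}+O(\mu|z|).
\]
For $v\in\VD$ we have $|H_v|\lesssim1$. For $v\in\VN$, the differentiated mass balance reads
\[
 \mu g_v'=\sum_{e\ni v}\frac{a_e\rho}{2c}\,(z^{\rm in}-z^{\rm out})
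 =\sum_{e\ni v}\frac{a_e\rho}{c}\,(z^{\rm in}-H_v)+O(\mu\max|z|).
\]
In both cases $|H_v|\lesssim1+\max|z^{\rm in}|+\mu\max|z|$, and the claim follows for small $\mu$.
\end{proof}

An \emph{arc} is a connected piece of a characteristic within one pipe. It spans a time $O(\mu)$. Integrals over arcs are taken with respect to the distance travelled. We define the \emph{resistance} of an arc $J$ by
\[
 \xi(J):=\int_J\kappa\dx .
\]

\begin{lemma}[Arcs of small resistance]\label{lem:arcs}
There is $\xi_\delta>0$, independent of $\eps$ and $T'$, such that every $\pm$\,arc $J$ with $\xi(J)\le\xi_\delta$ has the following properties. It does not cross an entire pipe, and
\[
 \osc_J\big(\omega F(m)\big)\lesssim\delta\qquad\text{whenever}\quad|\omega|+|L_\pm\omega|\lesssim1 .
\]
\end{lemma}

\begin{proof}
Choose $d_0\in(0,\delta]$ such that $m_0$ changes by at most $\delta$ between two points of a pipe whose coordinates $t$ and $x$ differ by at most $d_0$. For small $\eps$, each arc spans a time less than $d_0$. An arc that crosses the pipe $e$ and ends at time $t$ thus has resistance at least $\int_0^{\ell_e}\kappa(m_0(t,x))\dx-2\delta\ell_e$. By \eqref{eq:resistance}, this exceeds $\xi_\delta:=d_0\delta/2$ if $\delta$ is small.

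Let $\xi(J)\le\xi_\delta$. If $|m|\le4\delta$ on $J$, then $|\omega F(m)|\lesssim\delta$ on $J$. Otherwise $|m(P)|>4\delta$ at some $P\in J$. At the points of $J$ within distance $d_0$ of $P$, we have $|m-m(P)|\le3\delta$ by \eqref{eq:boot}, and so $\kappa>\delta$. Since $\xi(J)<d_0\delta$, all of $J$ lies within this distance. Hence $\osc_Jm\le6\delta$ and $\osc_J\omega\lesssim d_0\le\delta$.
\end{proof}

\subsection{Two estimates along characteristics}

For a point $P=(t,x)$ and a given family, let $\gamma$ be the backward characteristic from $P$, followed until it reaches a pipe end or the time $0$. We denote the point reached by $P_0$. The two families are symmetric, so we write the proofs for the plus sign.

\begin{lemma}[Pointwise bound]\label{lem:C1}
On $[0,T']$ we have $\mu|z|\lesssim\delta$.
\end{lemma}

\begin{proof}
Put $k:=F'(m)/(2\mu c\rho)\simeq\kappa/\mu$ and $\omega:=1/(2c\rho^2s_+s_-)$. By \eqref{eq:identities},
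\[
 \mu\,\frac{F'(m)}{\rho^2}\,m_t=\frac{F'(m)}{2c\rho}\,(z_+-z_-)=k\mu z_++\omega\,L_+F(m).
\]
On $\gamma$ define $\Theta:=\omega F(m)-(\omega F(m))(P)$ and $Y:=\mu\zeta_++\Theta$. We multiply \eqref{eq:zeta} by $\mu$. The terms $k\mu(z_+-\zeta_+)$, $F(m)L_+\omega$, and $\mu^2\kappa|m_t|$ are all $O(\kappa)=O(\mu k)$. This gives
\[
 L_+Y=-\big(k+O(1)\big)Y+O\big((1+k)(|\Theta|+\mu)\big).
\]
For $P'\in\gamma$, let $K(P')$ be the integral of $k$ over the arc from $P'$ to $P$. Variation of constants yields
\[
 |Y(P)|\lesssim e^{-K(P_0)}|Y(P_0)|+\int_\gamma e^{-K}(1+k)(|\Theta|+\mu)\dx .
\]
If the arc from $P'$ to $P$ has resistance at most $\xi_\delta$, then $|\Theta(P')|\lesssim\delta$ by Lemma~\ref{lem:arcs}. Otherwise $K(P')\ge c_*\xi_\delta/\mu$, so that $e^{-K(P')/2}\le\delta$ for small $\eps$. Since $\Theta$ is bounded, $e^{-K/2}|\Theta|\lesssim\delta$ in both cases. Using $\int_\gamma e^{-K/2}(1+k)\dx\lesssim1$, we arrive at
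\begin{equation}\label{eq:duhamel}
 \mu|z_+(P)|\lesssim e^{-K(P_0)}\mu|z_+(P_0)|+\delta .
\end{equation}

We first apply \eqref{eq:duhamel} to an incoming value at a vertex. Either $P_0$ lies at time $0$, where $|z|\lesssim1$, or $\gamma$ crosses the pipe, so that $e^{-K(P_0)}\le\delta$. Together with \eqref{eq:boot} this shows $\mu|z^{\rm in}|\lesssim\delta$. Lemma~\ref{lem:reflect} gives $\mu|z^{\rm out}|\lesssim\delta$. A second application of \eqref{eq:duhamel} covers all points.
\end{proof}

The next lemma is the central step. It bounds the cube of $z$ by a small multiple of the dissipation
\[
 \cD:=\tn{\partial_tV(m)}^2=\tn{\kappa^{1/2}m_t}^2,
\]
which is taken over $[0,T']$ and is finite.

\begin{lemma}[Cubic bound]\label{lem:cubic}
For every position $x$ in a closed edge and every interval $I\subseteq[0,T']$ of length at most $2$,
\[
 \int_I|z(t,x)|^3\dt\lesssim\delta\,\cD+C_\delta .
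\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $d(\gamma):=\int_\gamma\kappa\,m_t^2\dx$. We claim that
\begin{equation}\label{eq:alternative}
 |z_+(P)|^3\lesssim\delta\,d(\gamma)+C_\delta+
 \begin{cases}|z_+(P_0)|^3&\text{if }\xi(\gamma)\le\xi_\delta,\\0&\text{otherwise.}\end{cases}
\end{equation}
Put $N:=|\zeta_+(P)|$. By \eqref{eq:zeta}, $L_+\zeta_+=O(1)\,\zeta_++O(1+\kappa|m_t|)$. On an arc $J\subseteq\gamma$ that ends at $P$, we therefore have
\[
 z_+=e^{O(1)}\zeta_+(P)+O\Big(1+\int_J\kappa|m_t|\dx\Big).
\]
Hence there is a constant $c_1\in(0,1]$ with the following property:
\begin{equation}\label{eq:sign}
 \text{if } N\ge\frac1{c_1}\text{ and }\int_J\kappa|m_t|\dx\le c_1N,\text{ then }|z_+|\ge c_1N\text{ on }J .
\end{equation}
In this situation $z_+$ does not change sign on $J$.

Let $\Gamma\ge1$ be a constant to be fixed. We may assume $N\ge\max\{1/c_1,\Gamma\delta/\xi_\delta\}$, since \eqref{eq:alternative} is trivial otherwise. Let $J\subseteq\gamma$ be an arc that ends at $P$ and has resistance $\Gamma\delta/N$. If $\xi(\gamma)$ is smaller than this number, take $J=\gamma$. In both cases $\xi(J)\le\xi_\delta$.

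If $\int_J\kappa|m_t|\dx>c_1N$, then the Cauchy--Schwarz inequality gives
\[
 c_1^2N^2\le\xi(J)\,d(\gamma)\le\Gamma\delta\,d(\gamma)/N ,
\]
and \eqref{eq:alternative} follows. Otherwise \eqref{eq:sign} applies. By \eqref{eq:identities},
\[
 L_+F(m)=-F'(m)\,s_+s_-\,(\rho z_+-2\mu c\,m_t).
\]
We integrate this over $J$. Since $z_+$ has one sign, Lemmas~\ref{lem:arcs} and~\ref{lem:C1} yield
\[
 N\,\xi(J)\lesssim\osc_JF(m)+\mu\int_J\kappa|m_t|\dx\lesssim\delta+\mu N\lesssim\delta ,
\]
with a constant that is independent of $\Gamma$ and $\delta$. We fix $\Gamma$ larger than this constant. Then $\xi(J)<\Gamma\delta/N$, which forces $J=\gamma$. Thus $\xi(\gamma)\le\xi_\delta$, and $N\le|z_+(P_0)|/c_1$ by \eqref{eq:sign}. This proves \eqref{eq:alternative}.

\emph{Step 2.} For an incoming value at a vertex, $\xi(\gamma)\le\xi_\delta$ is only possible if $P_0$ lies at time $0$. So the last term in \eqref{eq:alternative} is bounded in this case. For a general point, $z_+(P_0)$ is an initial or an outgoing value. With Lemma~\ref{lem:reflect} we conclude that
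\begin{equation}\label{eq:sumarcs}
 |z_+(t,x)|^3\lesssim C_\delta+\delta\sum_{\gamma'}d(\gamma').
\end{equation}
The sum runs over $\gamma$ and, if $P_0$ lies at a vertex, over the backward characteristics of the incoming values at $P_0$.

\emph{Step 3.} Along a characteristic, time is a function $\tau$ of the position with $\mathrm d\tau/\mathrm dx=\pm\mu s_\pm(\tau,x)$. Since $\mu|\partial_ts_\pm|\lesssim1$, the flow maps of this differential equation have derivative $\simeq1$. Hence, for fixed $x$, the time at which one of the arcs in \eqref{eq:sumarcs} passes a fixed position is a function of $t$ with derivative $\simeq1$. For $t\in I$, all these times lie in a subinterval of $[0,T']$ of length at most $3$. Fubini's theorem and a change of variables give $\int_I\sum_{\gamma'}d(\gamma')\dt\lesssim\cD$.
\end{proof}

\subsection{An energy estimate}\label{sect:energy}

\begin{lemma}\label{lem:energy}
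If $\delta$ is sufficiently small, then $\sup_{t\le T'}\|z(t)\|^2+\cD\le C_\delta$.
\end{lemma}

\begin{proof}
The energy density of the time derivative,
\[
 \mathfrak e:=\tfrac12\big(h'(\rho)\rho_t^2+2\eps w\rho_tw_t+\eps\rho w_t^2\big)\simeq|z|^2 ,
\]
satisfies
\begin{equation}\label{eq:energy}
 \mathfrak e_t+(Hm_t)_x=-m_tf_t+\tfrac12h''(\rho)\rho_t^3+\tfrac32\eps\rho_tw_t^2
\end{equation}
in integrated form on each set $[t_1,t_2]\times[0,\ell_e]$. To see this for a $C^1$ solution, let $U=(\rho,w)$ and $\mathcal E(U)=\int_1^\rho h(s)\ds+\eps\rho w^2/2$, and let $\Delta$ denote the increment from $t$ to $t+\tau$. Equations \eqref{eq:euler:a} and \eqref{eq:velocity} give the relative energy identity
\begin{multline*}
 \partial_t\big(\Delta\mathcal E(U)-\mathcal E'(U)\cdot\Delta U\big)+\partial_x\big(\Delta(h+\tfrac12\eps w^2)\,\Delta m\big)\\
 =-\Delta m\,\Delta f+\big(\Delta\mathcal E'(U)-\mathcal E''(U)\Delta U\big)\cdot U_t ,
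\end{multline*}
cf.~\cite{EggG20}. Integrating, dividing by $\tau^2$, and letting $\tau\to0$ yields \eqref{eq:energy}.

Since $f_t=F'(m)m_t/\rho^2+O(\kappa|z|)$, the right-hand side of \eqref{eq:energy} is at most $-c_*\kappa m_t^2+C(1+|z|^3)$. With $H_v$ as in Lemma~\ref{lem:reflect}, the contribution of a vertex is
\[
 [Hm_t]_v=H_v\,\partial_t[m]_v+O(\max|z|^2).
\]
For $v\in\VN$ the first term equals $H_vg_v'=O(\max|z|)$. For $v\in\VD$ it equals $\partial_th(b_v)\,\partial_t[m]_v$. An integration by parts in time shows that the integral of this term over an interval of length at most $2$ is bounded. Lemma~\ref{lem:cubic}, applied inside the pipes and at their ends, now gives
\[
 \int\mathfrak e(t_2)+c_*\int_{t_1}^{t_2}\|\kappa^{1/2}m_t\|^2\dt\le\int\mathfrak e(t_1)+C\delta\,\cD+C_\delta
 \qquad\text{if }0\le t_2-t_1\le2 .
\]
Let $t\in[0,T']$. If $t\le1$, take $t_1=0$. Otherwise Lemma~\ref{lem:cubic} provides $t_1\in[t-1,t]$ with $\int\mathfrak e(t_1)\lesssim\delta\,\cD+C_\delta$. The choices $t_2=t$ and $t_2=\min\{t+1,T'\}$ lead to
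\[
 \sup_{t\le T'}\|z(t)\|^2+\cD\lesssim\delta\,\cD+C_\delta .
\]
For small $\delta$, the first term on the right can be absorbed.
\end{proof}

\subsection{Continuation of the solution}

It remains to improve the bounds \eqref{eq:boot}. Using an error estimate to continue the solution of a singularly perturbed system is a known strategy; see, e.g., \cite{Yon01}.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix $\delta$ so small that the preceding lemmas hold and Lemma~\ref{lem:C1} gives $\mu|z|\le1/2$. From now on, constants may depend on $\delta$.

System \eqref{eq:riemann} is diagonal with nonzero speeds, and its source is $C^1$. The computation in Lemma~\ref{lem:reflect} shows that the derivative of the conditions \eqref{eq:euler:c} with respect to the outgoing Riemann invariants is invertible. After rescaling all edges to one interval, the classical theory \cite{LiY85} applies. It states that compatible $C^1$ data have a unique local $C^1$ solution. This solution can be continued as long as its $C^1$ norm is bounded and its values stay in a compact set on which the above properties hold. For fixed $\eps$, both are ensured by \eqref{eq:boot}. At $t=0$ the inequalities \eqref{eq:boot} are strict. Thus it suffices to show that \eqref{eq:boot} on $[0,T']$ implies that $|\rho-\rho_0|+|m-m_0|$ tends to zero with $\eps$, uniformly on $[0,T']$ and in $T'$.

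Under \eqref{eq:boot}, the bounds \eqref{eq:bounds} hold on $[0,T']$ by \eqref{eq:coeff} and Lemma~\ref{lem:energy}. We have $\sigma=\rho+O(\eps)$, $|\sigma_t|\lesssim|z|$, and $|w_x|\lesssim1+|z|$. By \eqref{eq:sigma} and \eqref{eq:velocity}, the pair $(\sigma,m)$ solves \eqref{eq:perturbed} with
\begin{equation}\label{eq:residual}
\begin{aligned}
 R&=\sigma_t-\rho_t=O\big(\eps|z|+\eps\kappa|m_t|\big),\\
 Q&=-\eps w_t-(1-\theta)\eps ww_x+F(m)(\sigma^{-2}-\rho^{-2})
   =-\frac{\eps m_t}{\rho}+O\big(\eps\kappa(1+|z|)\big).
\end{aligned}
\end{equation}
In particular, $\tn R\lesssim\eps$ and $|Q|\lesssim\mu(1+|z|)\lesssim1$, so that $\int|Q|^{3/2}\lesssim\eps^{3/4}$ at each time. Moreover,
\begin{equation}\label{eq:min}
 \min_x|\sigma-\rho_0|\lesssim\eps .
\end{equation}
This is trivial if $\VD\ne\emptyset$. Otherwise $\int(\rho-\rho_0)$ is constant in time. Then the continuous function $\sigma-\rho_0$ has mean $O(\eps)$, which gives \eqref{eq:min}.

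We apply Lemma~\ref{lem:stab} to $(\sigma,m)$ and $(\rho_0,m_0)$ with $\eta\simeq\eps^{3/8}$. By \eqref{eq:V}, the differences $\rho-\rho_0$ and $m-m_0$ tend to zero in $L^2$ and $L^3$, respectively, uniformly over all unit time intervals in $[0,T']$. They are $O(\mu)$ at $t=0$. By \eqref{eq:bounds} and the argument after \eqref{eq:regular}, they also have a modulus of continuity that is independent of $\eps$ and $T'$. Hence they tend to zero uniformly.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation of the Solution}\label{sect:approx}

The last proof gave the order $\eps^{3/8}$. The loss stems from the residual $\eps m_t$ at points where the friction degenerates. Since this residual is a time derivative, it can be reduced by averaging in time.

\begin{theorem}[Approximation orders]\label{thm:rates}
Under the hypotheses of Theorem~\ref{thm:existence}, and for small $\eps$,
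\begin{equation}\label{eq:rate35}
 \sup_{t<T}\|\rho(t)-\rho_0(t)\|+\tn{V(m)-V(m_0)}\lesssim\eps^{3/5}.
\end{equation}
If $\kappa(m_0)$ has a positive lower bound, then
\begin{equation}\label{eq:rate1}
 \sup_{t<T}\|\rho(t)-\rho_0(t)\|+\tn{m-m_0}\lesssim\eps .
\end{equation}
\end{theorem}

\begin{proof}
If $\kappa(m_0)$ is bounded below, then so is $\kappa(m)$ by the uniform convergence. Thus \eqref{eq:bounds} and \eqref{eq:residual} give $\tn{\kappa^{-1/2}Q}\lesssim\eps$, and \eqref{eq:rate1} follows from Lemma~\ref{lem:stab}.

For \eqref{eq:rate35}, let $\tau:=\eps^{3/5}$ and $\av u(t):=\tau^{-1}\int_t^{t+\tau}u(s)\ds$ for $t<T-\tau$. The pair $(\tilde\sigma,\tilde m):=(\av\sigma,\av m)$ solves \eqref{eq:perturbed} with the residual $\av R$ and a second residual $\tilde Q$, which we now estimate. Fix $(t,x)$ and put
\[
 o:=\osc_{[t,t+\tau]}m(\cdot,x),\qquad\tilde\kappa:=\kappa(\tilde m),\qquad Z:=1+\av{|z|},\qquad\lambda:=\min\{1,\tau Z\}.
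\]
On $[t,t+\tau]$ we have $\kappa\le\tilde\kappa+o$, and $\sigma$ oscillates by $O(\lambda)$. By \eqref{eq:V},
\begin{equation}\label{eq:osc}
 (\tilde\kappa+o)\,o^2\lesssim\big(\osc_{[t,t+\tau]}V(m)\big)^2\le\tau^2\av{|\partial_tV(m)|^2}.
\end{equation}
Let $\omega(s):=h'(\tilde\sigma(t))/h'(\sigma(s))$. Then $\partial_xh(\tilde\sigma)=\av{\omega\,\partial_xh(\sigma)}$, and therefore
\[
 \tilde Q=\av{\omega Q}+\big(1-\av\omega\big)\Phi_x+\big\langle F(\tilde m)/\tilde\sigma^2-\omega F(m)/\sigma^2\big\rangle ,
\]
where $\tilde\sigma$ and $\tilde m$ are evaluated at $t$. In particular, $\tilde Q$ is bounded. We have $\omega=1+O(\lambda)$. Since $\sigma-\tilde\sigma(t)$ has mean zero, Taylor's formula gives $\av\omega=1+O(\lambda^2)$. So the last two terms are $O(\lambda^2+(\tilde\kappa+o)(o+\lambda))$. In the first term we insert \eqref{eq:residual}, write $m_t=\partial_s(m(s)-\tilde m(t))$, and integrate by parts. As $|\partial_s(\omega/\rho)|\lesssim|z|$, this yields
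\[
 |\av{\omega Q}|\lesssim\eps o/\tau+(\tilde\kappa+o)\,\eps Z .
\]
Here $\eps Z\lesssim\lambda$, because $\eps\le\tau$ and $\mu|z|\le1$. Altogether,
\[
 |\tilde Q|\lesssim\tilde\kappa\,(o+\lambda)+\big(o^2+\lambda^2+\eps o/\tau\big).
\]
Consider $\tilde q=\min\{\tilde Q^2/\tilde\kappa,|\tilde Q|^{3/2}\}$. We use the first entry if the first summand above is the larger one, and the second entry otherwise. With $(\eps o/\tau)^{3/2}\le o^3+(\eps/\tau)^3$ we obtain
\[
 \tilde q\lesssim(\tilde\kappa+o)\,o^2+\tau^2Z^2+(\eps/\tau)^3 .
\]
Our choice of $\tau$ gives $(\eps/\tau)^3=\tau^2$. Hence $\tn{\tilde q^{1/2}}\lesssim\tau$ by \eqref{eq:osc} and \eqref{eq:bounds}.

The same computation applies to $(\av{\rho_0},\av{m_0})$, with $Q=R=0$ and with $|\partial_t\rho_0|$ in place of $|z|$. Both averaged pairs have the vertex data $\av{b_v}$ and $\av{g_v}$. Their initial densities differ by $O(\tau)$ in $L^2$, and the argument for \eqref{eq:min} carries over. Lemma~\ref{lem:stab} shows that
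\[
 \sup_t\|\av\sigma-\av{\rho_0}\|+\tn{V(\av m)-V(\av{m_0})}\lesssim\tau .
\]
Finally, for $s\in[t,t+\tau]$ we have
\[
 \|\rho(s)-\av\sigma(t)\|\lesssim\tau,\qquad
 |V(m(s))-V(\av m(t))|^2\le\tau^2\av{|\partial_tV(m)|^2}(t),
\]
and likewise for the limit solution. The choices $s=t$ and $s=t+\tau$ cover $[0,T)$ and give \eqref{eq:rate35}.
\end{proof}

By \eqref{eq:V}, estimate \eqref{eq:rate35} bounds $m-m_0$ by $C\eps^{2/5}$ in $L^3$ on each unit time interval. In the following situation, Proposition~\ref{prop:limit} removes all hypotheses on the limit solution.

\begin{corollary}\label{cor:laminar}
Let $\alpha_e>0$ on all edges and $g_v=0$ on $\VN$. Suppose that the network is horizontal or that the gas is isothermal. Then, for all data as in Assumptions~\ref{ass:data} and~\ref{ass:init} and all sufficiently small $\eps$, system \eqref{eq:euler} has a classical solution on $[0,\infty)$, and \eqref{eq:rate1} holds with $T=\infty$.
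\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scope and Sharpness}\label{sect:sharp}

In this section we consider a single horizontal pipe with $\ell_e=a_e=1$, $F(m)=|m|m$, and $\theta=0$.

\begin{example}[Change of the flow direction]\label{exp:reversal}
Let $p(\rho)=\rho$. We prescribe the outflow $1$ at $x=1$, and at $x=0$ a density $b(t)\in[2,5]$ with $b(0)=5$ and $b(1)=2$. Let $\rho^\circ=\sqrt{25-2x}$ and $m^\circ=1$. Testing $\partial_t\rho_0+\partial_x(m_0-1)=0$ with $(2-x-\rho_0^2/2)_+$ and with $(\rho_0-5)_+$ shows that $4-2x\le\rho_0^2\le25$. So the limit solution is regular on $[0,\infty)$. It satisfies \eqref{eq:resistance}, because $m_0(t,1)=1$ and $m_0$ is uniformly continuous. Hence Theorem~\ref{thm:existence} and estimate \eqref{eq:rate35} apply with $T=\infty$.

The flux $m_0$ changes sign. Otherwise $\rho_0$ would be nonincreasing in $x$, and the mass at time $1$ would be at most $2$. But the initial mass exceeds $4$ and would decrease at a rate of at most $1$.
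\end{example}

\begin{example}[Optimality of the first order]
In the same setting take $b\equiv5$. Then $\rho_0=\rho^\circ$ and $m_0=1$. System \eqref{eq:euler} has the stationary solution with $m=1$ and
\[
 \rho^2-2\eps\log(\rho/5)=25-2x ,
\]
which satisfies Assumption~\ref{ass:init}. Here $\|\rho-\rho_0\|\simeq\eps$, so \eqref{eq:rate1} cannot be improved.
\end{example}

For a gas at rest, the steepening mechanism of Lax \cite{Lax64} is stronger than quadratic friction.

\begin{proposition}[Blow-up without resistance]\label{prop:blowup}
Let both ends be closed, and let $p(\rho)=\rho^3/3$, $\rho^\circ=1$, and $m^\circ=0$. There are initial values as in Assumption~\ref{ass:init} such that, for all small $\eps$, system \eqref{eq:euler} has no classical solution on $[0,3]$. Thus Theorem~\ref{thm:existence} is false without \eqref{eq:resistance}.
\end{proposition}

\begin{proof}
The limit solution is $(1,0)$, which is regular on $[0,\infty)$. After adding a constant, the Riemann invariants are $r_\pm=\rho\pm\mu w$. With $D_\pm:=\partial_t\pm\mu^{-1}r_\pm\partial_x$ they satisfy
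\[
 D_\pm r_\pm=-\frac{|w|}{2\mu^2}\,(r_\pm-r_\mp),\qquad r_+=r_-\ \text{ at both ends}.
\]
Choose $\chi\in C_c^\infty(\R)$ with $|\chi'|\le1$ and $\min\chi'=-1$, and let
\[
 r_-(0,x)=1,\qquad r_+(0,x)=1+\mu^4\chi\big((x-\tfrac12)/\mu^3\big).
\]
These data satisfy Assumption~\ref{ass:init}. Suppose that a classical solution exists on $[0,3]$. The maximum principle along reflected characteristics gives $r_\pm=1+O(\mu^4)$, and so $w=O(\mu^3)$. The derivatives $y_\pm:=\partial_tr_\pm$ coincide at both ends and satisfy
\[
 D_\pm y_\pm=\frac{y_\pm}{r_\pm}\Big(y_\pm\pm\frac{|w|w}{\mu}\Big)-\frac{|w|}{\mu^2}\,(y_\pm-y_\mp)=\frac{y_\pm^2}{r_\pm}+O(\mu M),
\]
where $M(t):=\max_{x,\pm}|y_\pm|$. Let $Y(t):=\max_{x,\pm}y_\pm$. Both $Y(0)$ and $M(0)$ tend to $1$ as $\eps\to0$.

As long as $M\le2Y$ and $Y\ge1/2$, the lower right Dini derivative of $Y$ is at least $Y^2/2$. In particular, $Y$ increases. Along reflected characteristics we then get $y_\pm\ge-M(0)-C\mu Y(t)>-2Y(t)$. So the two inequalities persist on $[0,3]$. But then $Y$ becomes infinite no later than at time $2/Y(0)<3$, which is a contradiction.
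\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sect:conclusion}

For well-prepared data and small Mach numbers, the validity of the friction-dominated model can be read off from its own solution. If the density is bounded above and below and every pipe keeps a positive resistance, then the Euler equations have a shock-free solution that stays close to it for all times. This provides the Euler solutions whose existence is assumed in \cite{EggG20}, and it carries the first-order estimate of \cite{AltZ21} over to nonlinear gas networks with nondegenerate friction. We do not know whether the exponent $3/5$ in the degenerate case is optimal. Initial layers, which arise for general initial data, are not treated here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof for the Limit Problem}\label{appendix}

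\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We drop the index $0$. Uniqueness follows from Lemma~\ref{lem:stab}, which applies to two regular solutions with every $\eta>0$.

\emph{Step 1: weak solutions.} This step is the standard construction for doubly nonlinear equations, cf.~\cite{AltL83}. Let $G'(\rho)=\rho p'(\rho)$, so that \eqref{eq:limit:b} reads $G(\rho)_x+\rho^2\Phi_x+F(m)=0$. Let $\mathcal K\subset(0,\infty)$ be a compact interval whose interior contains the closures of the ranges of $\rho^\circ$ and of all $b_v$. Choose $B,\chi\in C^1(\R)$ with $B'\simeq1$ and with $\chi,\chi'$ bounded, such that $B(G(\rho))=\rho$ and $\chi(G(\rho))=\rho^2$ on $\mathcal K$. Let $\hat u(t)\in\cP$ be edgewise affine, equal to $G(b_v(t))$ on $\VD$, and zero on $\VN$. We seek $u$ with $u(0)=G(\rho^\circ)$, $u=\hat u$ on $\VD$, and
\[
 \int B(u)_t\,\varphi-\int m\,\varphi_x+\sum_{v\in\VN}g_v\varphi(v)=0\quad(\varphi\in\Pker),\qquad F(m)=-u_x-\chi(u)\Phi_x .
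\]
Consider Galerkin approximations by continuous piecewise affine functions, starting from the nodal interpolant. They exist by Peano's theorem. Let $X:=1+\|m\|_{L^3}^3$ and $\Psi(m):=\int_0^msF'(s)\ds$. Note that $1+\int\Psi(m)\simeq X$ and $\|u\|_{L^\infty}\lesssim\|u\|+X^{2/3}$. Testing with $u-\hat u$ and with $(u-\hat u)_t$ gives
\begin{align*}
 \ddt\int\Big(\int_{\hat u}^uB'(s)(s-\hat u)\ds\Big)+c_*X&\lesssim1+\|u\|,\\
 \ddt\Big(\int\Psi(m)+\sum_{v\in\VN}g_vu(v)\Big)+c_*\|u_t\|^2&\lesssim X+\|u\| .
\end{align*}
On bounded time intervals, the approximations are thus bounded in $H^1(L^2)\cap L^\infty(W^{1,3/2})$. A subsequence converges uniformly, and Minty's monotonicity argument identifies the weak limit of the fluxes. We obtain a continuous solution $u$ on $[0,\infty)$.

Let $T_{\mathcal K}\in(0,\infty]$ be the first time at which $\rho:=B(u)$ reaches the boundary of $\mathcal K$. On $[0,T_{\mathcal K})$, the pair $(\rho,m)$ solves \eqref{eq:limit} and $\|u\|\lesssim1$. The first inequality bounds the integrals of $X$ over unit intervals. The second one then gives
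\begin{equation}\label{eq:level1}
 \sup_t\|m(t)\|_{L^3}+\tn{\rho_t}\lesssim1\qquad\text{on }[0,T_{\mathcal K}).
\end{equation}
Here the bounds are first derived for the approximations on compact subintervals, and the constant does not depend on the subinterval.

\emph{Step 2: difference quotients.} For $0<\tau\le1$, let $\Delta$ denote the increment from $t$ to $t+\tau$. Let $\hat h$ be defined like $\hat u$, with $h(b_v)$ in place of $G(b_v)$. Put
\[
 \varphi=\Delta h(\rho),\quad\hat\varphi=\Delta\hat h,\quad\psi=\varphi-\hat\varphi\in\Pker,\quad n=\Delta m,\quad W=\Delta V(m),
\]
and write $\Delta\rho=\beta\varphi$ as in Lemma~\ref{lem:stab}. Further, let
\[
 y:=\tau^2+\tfrac12\int\beta\psi^2,\qquad Y:=1+\|\rho_t(t)\|^2+\|\rho_t(t+\tau)\|^2 .
\]
Testing $(\beta\varphi)_t+n_x=0$ with $\psi$ gives
\[
 y'=\int n\varphi_x-\int n\hat\varphi_x-\int\big(\tfrac12\beta_t\psi+(\beta\hat\varphi)_t\big)\psi-\sum_{v\in\VN}\Delta g_v\,\psi(v).
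\]
By \eqref{eq:limit:b} and \eqref{eq:V}, $n\varphi_x\le-c_*W^2+C(1+|m|^3)\varphi^2$. The inequality $\|m\|_{L^\infty}^{5/2}\lesssim\|m\|_{L^3}^{3/2}\|m\|_{H^1}$ and \eqref{eq:level1} yield $\|m\|_{L^\infty}^3\lesssim Y$. Since $\hat\varphi$, $\hat\varphi_t$, and $\Delta g_v$ are $O(\tau)$, the last two terms in the formula for $y'$ are $O(Y^{1/2}y^{1/2}\|\psi\|_{L^\infty})$. Moreover, $|\varphi|\simeq|\Delta u|$ and $\Delta u_x=-\Delta F(m)+O(|\varphi|)$, so that
\[
 \|\psi\|_{L^\infty}\lesssim y^{1/2}+\|\Delta F(m)\|_{L^1}\lesssim y^{1/2}+\|W\| .
\]
We arrive at
\begin{equation}\label{eq:dq}
 y'+c_*\|W\|^2\le CYy-\int n\hat\varphi_x .
\end{equation}
The integral of the last term over an interval of length at most $2$ is $O(\tau^2)$. To see this, move the increment from $m$ to $\hat\varphi_x$ and use \eqref{eq:level1} and the bound on $b_v''$.

We also need $y(0)\lesssim\tau^2$. For this, repeat the computation on $(0,\tau)$, with $\Delta$ now denoting the difference between the value at time $t$ and the initial value. This produces the additional source $-m^\circ_x$, and we have $\hat\varphi=O(\tau)$ and $\hat\varphi_t=O(1)$. The corresponding function $\bar y$ satisfies $\bar y(0)=\tau^2$ and $\bar y'\lesssim(1+\|\rho_t\|^2)\,\bar y+\bar y^{1/2}$. Hence $\bar y(\tau)\lesssim\tau^2$, which is the required bound.

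By \eqref{eq:level1}, the integrals of $Y$ and of $y/\tau^2$ over unit intervals are bounded. So every $t$ is preceded, at distance at most $1$, by a time at which $y\lesssim\tau^2$. Gronwall's lemma applied to \eqref{eq:dq} gives $y\lesssim\tau^2$ and $\tn W\lesssim\tau$. Letting $\tau\to0$ and using $m_x=-\rho_t$, we obtain \eqref{eq:regular} on $[0,T_{\mathcal K})$. By continuity and \eqref{eq:limit:b}, we also have $m(0)=m^\circ$.

\emph{Step 3: maximal solution.} By uniqueness, the solutions for different $\mathcal K$ extend each other. Put $T_{\max}:=\sup_{\mathcal K}T_{\mathcal K}$. If $\rho$ stays in a compact subset of the interior of some $\mathcal K$, then $T_{\mathcal K}=\infty$, and the solution is regular on $[0,\infty)$.

Finally, let all $g_v$ vanish. By \eqref{eq:limit:b} we have $m\,(h(\rho)+\Phi)_x\le0$. We test \eqref{eq:limit:a} with $(h(\rho)+\Phi-\lambda)_+$, where $\lambda$ is the supremum of the initial and boundary values of $h(\rho)+\Phi$. This shows that $h(\rho)+\Phi\le\lambda$. In the same way, $h(\rho)+\Phi$ stays above the infimum of these values. If $\Phi$ is constant or $h$ maps onto $\R$, this confines $\rho$ to a compact subset of $(0,\infty)$.
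\end{proof}

\end{document}
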